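\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{d-1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newenvironment{prooft}[1]{\vskip 2mm\noindent{\it Proof of #1.}}{\hfill$\square$\vskip 2mm}

\title{Oscillation and zero speed of the multi-dimensional greedy walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the greedy walk on a homogeneous Poisson point process in $\R^d$, which jumps at each step to the closest point not yet visited. On the line, this walk escapes to one side at positive speed. We prove that both features are lost in every dimension $d\geq 2$. The projection of the walk on any fixed direction is almost surely unbounded from above and from below, and the probability of travelling a distance $vn$ within $n$ steps is exponentially small for every $v>0$.
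\end{abstract}

\section{Introduction}

The greedy walk is the trajectory produced by the nearest neighbor rule, a classical heuristic for the travelling salesman problem \cite{RSL77}. Its Poisson version was put forward by Bordenave, Foss and Last \cite{BFL11} as a static relative of the greedy server of Coffman and Gilbert \cite{CG87}. It is defined as follows. Let $\Pi$ be a Poisson point process with intensity $1$ in $\R^d$. We start from $X_0=0$. For $n\geq 1$, the site $X_n$ is the point of $\Pi\setminus\{X_1,\ldots,X_{n-1}\}$ which is closest to $X_{n-1}$. All the randomness lies in $\Pi$, and the walk keeps a memory of its whole past through the points it has removed.

The case $d=1$ is well understood. The walk jumps over the origin finitely many times and then clears a half-line point after point \cite{BFL11}. Hence it has an asymptotic direction, it moves at speed $1$, and it misses infinitely many points.

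Several one-dimensional variants have been analyzed. They include points which must be visited twice \cite{RST14}, inhomogeneous intensities \cite{GT18}, and points arriving in time, on the line \cite{FRS15} or on the circle \cite{RS17}. Aldous \cite{A22} studied the length of the walk on finite weighted graphs. More recently, Basdevant, Coupier, Gou\'er\'e and Th\'eret \cite{BCGT26} proved a trapping result for a nearest neighbor walk on $\Pi$ which does not remove the points.

Much less is known about the greedy walk itself when $d\geq 2$. The main question of \cite{BFL11} is whether it visits every point of $\Pi$. Behind it lie two more basic ones, to which we know of no published answer. Can the walk escape in some direction, as it does on the line? Can it have a positive speed? The symmetry of the model does not answer them. The walk is pushed away from the region it has emptied, so it could select a direction at random and keep it forever. This is exactly what happens when $d=1$.\\

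In this paper we answer both questions in the negative, for every $d\geq 2$. First, for any fixed unit vector $e$, the sequence $(X_n\cdot e)_{n\geq 0}$ is a.s.\,unbounded from above and from below. In particular, the walk has no asymptotic direction (Theorem~\ref{th:oscillate}). Secondly, for any $v>0$, the probability that the walk reaches distance $vn$ within $n$ steps is exponentially small in $n$, so that $X_n/n\to 0$ a.s.\,(Theorem~\ref{th:speed}). We stress that we do not decide whether every point is visited, and that we obtain no rate for the convergence of $X_n/n$.\\

Our strategy is as follows. Assume that the walk stays in a half-space with positive probability. By isotropy, it then stays in a cone with positive probability, and this selects a direction $\Theta$ which depends only on the tail of the trajectory. Each time the walk is close to the top of the region it has emptied, it has a fixed chance to restart inside a cone which is still untouched. So $\Theta$ remains uncertain at arbitrarily late times, which contradicts L\'evy's zero-one law. Restarting in fresh territory is the idea behind the regeneration times of Sznitman and Zerner \cite{SZ99} for random walks in random environment. In that setting, Simenhaus \cite{S07} used cones to deduce an asymptotic direction from transience in an open set of directions.

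For the speed, the obstacle is that a fast walk may backtrack and interact with its past. We show that the total length of the trajectory is linear in $n$, so that backtracking cannot be frequent at many different scales. At a well chosen scale, a fast walk therefore makes many long advances whose overlap with the past is bounded. A change of measure and the first theorem show that each of these advances is unlikely. Controlling backtracks in order to reach a renewal structure is also the scheme followed by Duminil-Copin and Hammond \cite{DCH13} for the self-avoiding walk. Their surgery on paths is replaced here by the Markov property of $\Pi$.\\

The paper is organized as follows. Section~\ref{sec:def} gives the law of the walk and its first properties. In Section~\ref{sec:half}, we prove that the walk oscillates in every fixed direction. Section~\ref{sec:speed} deals with the speed and ends with three open questions.

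\section{Construction and properties of the greedy walk}
\label{sec:def}

From now on, $d\geq 2$ is fixed. We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for the open ball with center $x$ and radius $r$, $\Vol$ for the Lebesgue measure, and $\omega=\Vol B(0,1)$.

\subsection{Construction}

With probability $1$, the distances from any point of $\Pi\cup\{0\}$ to the other points of $\Pi$ are all different. So the walk is well defined. Since it visits distinct points of a locally finite set, $|X_n|\to\infty$ a.s. For $n\geq 1$, we let
\[
r_n=|X_n-X_{n-1}|,\qquad B_n=B(X_{n-1},r_n),\qquad S_n=B_1\cup\cdots\cup B_n,
\]
with $S_0=\emptyset$ and $S_\infty=\bigcup_n S_n$. We call $S_n$ the \textit{swept region}. By the definition of the walk,
\begin{equation}
\label{eq:admissible}
X_j\notin B_k\qquad\text{for all } j\geq k\geq 1 .
\end{equation}
We denote by $\FF_n$ the $\sigma$-algebra generated by $X_1,\ldots,X_n$.

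Given a Borel set $A$ with finite volume, $\PP^A$ denotes the law of the greedy walk started at $0$ and run on $\Pi\setminus A$. Thus $\PP^\emptyset$ is the law $\PP$ of the original walk.

\subsection{Markov property}

The sets $B_k$ and $S_k$ are functions of the trajectory, and we use the same notation for a deterministic sequence $x=(x_1,\ldots,x_n)$, with $x_0=0$. Such a sequence is \textit{admissible} if $x_j\notin B_k$ for all $1\leq k<j\leq n$.

\begin{proposition}
\label{prop:markov}
Let $A$ be a Borel set with finite volume and let $n\geq 1$. Under $\PP^A$:
\begin{enumerate}[(i)]
\item the vector $(X_1,\ldots,X_n)$ has density
\[
\exp\big(-\Vol(S_n\setminus A)\big)\,\ind{x\text{ is admissible}}\prod_{k=1}^n\ind{x_k\notin A};
\]
\item conditional on $\FF_n$, the law of $(X_{n+k}-X_n)_{k\geq 0}$ is $\PP^{A'}$, with $A'=(A\cup S_n)-X_n$.
\end{enumerate}
\end{proposition}

\begin{prooft}{Proposition~\ref{prop:markov}}
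Let $x_1,\ldots,x_n$ be distinct points of $\Pi\setminus A$. The walk begins with these points if and only if $x$ is admissible and no other point of $\Pi\setminus A$ lies in $S_n$. The multivariate Mecke equation \cite[Chapter 4]{LP18} states that the expected sum of $F(x,\text{remaining points})$ over such $n$-tuples of distinct points equals $\int_{(A^c)^n}\EE\, F(x,\Pi\setminus A)\,\mathrm{d}x$, for any measurable $F\geq 0$. This gives (i). It also shows that, given $\FF_n$, the unvisited points form a Poisson process with intensity $1$ on the complement of $A\cup S_n$, which is (ii).
\end{prooft}

By decomposing according to its value, (ii) extends to any a.s.\,finite stopping time.

\subsection{First properties}

\subsubsection{Comparison with a fresh walk}

The next lemma compares a walk which has a past with a walk which has none.

\begin{lemma}
\label{le:compare}
Let $A$ be a Borel set with finite volume and let $E$ be an event concerning the trajectory.
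\begin{enumerate}[(i)]
\item $\PP^A(E)\geq \PP\big(E\cap\{X_k\notin A\text{ for all }k\geq 1\}\big)$.
\item $\PP^A(E)\leq e^{\Vol(A)}\,\PP(E)$.
\item Let $T$ be a stopping time and let $W$ be a Borel set. If $E\in\FF_T$ and $E\subset\{T<\infty,\ S_T\subset W\}$, then $\PP^A(E)\leq e^{\Vol(A\cap W)}\,\PP(E)$.
\end{enumerate}
\end{lemma}

\begin{prooft}{Lemma~\ref{le:compare}}
If the walk on $\Pi$ never visits $A$, then deleting the points of $\Pi\cap A$ changes none of its steps. This proves (i). Assertion (ii) holds because $\Pi\setminus A$ is distributed as $\Pi$ conditioned on $\{\Pi\cap A=\emptyset\}$, an event of probability $e^{-\Vol(A)}$.

By Proposition~\ref{prop:markov} (i), the density of $\PP^A$ w.r.t.\,$\PP$ on $\FF_m$ is at most $e^{\Vol(A\cap S_m)}$. We get (iii) by applying this bound on $E\cap\{T=m\}$ and summing over $m$.
\end{prooft}

\subsubsection{Volume of the swept region}

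\begin{lemma}
\label{le:volume}
\begin{enumerate}[(i)]
\item For any $n\geq 1$, $\PP(\Vol(S_n)>2n)\leq (2/e)^n$.
\item Let $W$ be a Borel set and let $\tau=\inf\{n\geq 1: X_n\in W\}$. Then $\EE\Vol(S_\tau\cap W)\leq 1$.
\end{enumerate}
\end{lemma}

\begin{prooft}{Lemma~\ref{le:volume}}
We work conditional on $\FF_{n-1}$ and set $g(r)=\Vol(B(X_{n-1},r)\setminus S_{n-1})$. This function is continuous, non-decreasing and unbounded, with $g(0)=0$. By Proposition~\ref{prop:markov}, $r_n>r$ with probability $e^{-g(r)}$. So $\Vol(S_n\setminus S_{n-1})=g(r_n)$ is exponential with mean $1$. Hence $\Vol(S_n)$ is a sum of $n$ independent such variables, and (i) is the Chernoff bound.

A point $y\notin S_{n-1}$ belongs to $B_n$ with conditional probability $e^{-g(|y-X_{n-1}|)}$. This is also the conditional density of $X_n$ at $y$. Therefore
\[
\EE\big[\Vol((S_n\setminus S_{n-1})\cap W)\,\big|\,\FF_{n-1}\big]=\PP(X_n\in W\,|\,\FF_{n-1}).
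\]
Multiplying by $\ind{\tau\geq n}$ and summing over $n$, we obtain $\EE\Vol(S_\tau\cap W)=\PP(\tau<\infty)$.
\end{prooft}

\subsubsection{Long steps}

The following bound is deterministic. It relies on the packing argument which is customary for the nearest neighbor rule \cite{RSL77,A22}. We set $c_d=2^{d+1}/\omega$.

\begin{lemma}
\label{le:long}
For any $n\geq 1$ and $r>0$,
\[
\sum_{k\leq n}r_k\ind{r_k\geq r}\leq c_d\,r^{1-d}\,\Vol(S_n).
\]
In particular, $\sum_{k\leq n}r_k\leq n+c_d\Vol(S_n)$.
\end{lemma}

\begin{prooft}{Lemma~\ref{le:long}}
Let $m(s)=\#\{k\leq n:r_k\geq s\}$. If $k<l$ are both counted by $m(s)$, then $|X_{l-1}-X_{k-1}|\geq r_k\geq s$ by \eqref{eq:admissible}. So the corresponding balls $B(X_{k-1},s/2)$ are disjoint. They are included in $S_n$, whence $m(s)\leq 2^d\omega^{-1}s^{-d}\Vol(S_n)$. The sum to be bounded equals $r\,m(r)+\int_r^\infty m(s)\,\mathrm{d}s$, and $1+\frac{1}{d-1}\leq 2$. The last assertion is the case $r=1$.
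\end{prooft}

\section{The walk does not stay in a half-space}
\label{sec:half}

This section is devoted to our first theorem. Besides ruling out the one-dimensional way of escaping, it provides the only input on the long-time behavior of the walk that is needed in Section~\ref{sec:speed}.

\begin{theorem}
\label{th:oscillate}
Let $d\geq 2$.
\begin{enumerate}[(i)]
\item For any $e\in\Sph$, a.s.
\[
\liminf_{n\to\infty}X_n\cdot e=-\infty\qquad\text{and}\qquad\limsup_{n\to\infty}X_n\cdot e=+\infty .
\]
\item A.s., there is no $u\in\Sph$ such that $\liminf_{n} X_n\cdot u/|X_n|>0$. In particular, $X_n/|X_n|$ does not converge.
\end{enumerate}
\end{theorem}

We fix $e\in\Sph$ and call $y\cdot e$ the \textit{height} of $y$. For $0<\theta<\pi/2$, let
\[
C_\theta=\{y\in\R^d: y\cdot e>|y|\cos\theta\}\qquad\text{and}\qquad G_\theta=\{X_n\in C_\theta\text{ for all }n\geq 1\}.
\]

We now attach a direction to the trajectory. For $u\in\R^d$, let
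\[
\varphi(u)=\liminf_{n\to\infty}\frac{X_n\cdot u}{|X_n|}.
\]
The random function $\varphi$ is concave, positively homogeneous and $1$-Lipschitz. If its maximum on $\Sph$ is positive, then it is attained at a single point. Indeed, if $u\neq u'$ were two maximizers, then $u+u'\neq 0$ and $(u+u')/|u+u'|$ would give a larger value. We denote this point by $\Theta$, and we set $\Theta=0$ when the maximum is not positive. We will use three properties of $\Theta$.
\begin{itemize}
\item Since $|X_n|\to\infty$, replacing the trajectory by $(X_{m+k}-X_m)_{k\geq 0}$ does not change $\Theta$.
\item On $G_\theta$, we have $\varphi(e)\geq\cos\theta>0$, so that $\Theta\in\Sph$.
\item By isotropy,  $\PP(\Theta=u)$ is the same for all $u\in\Sph$. It is therefore zero, because $\Sph$ is infinite when $d\geq 2$.
\end{itemize}

The proof rests on three lemmas. The first one improves a half-space into a cone.

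\begin{lemma}
\label{le:cone}
If $\PP(\inf_n X_n\cdot e>-\infty)>0$, then $\PP(G_\theta)>0$ for some $\theta\in(0,\pi/2)$.
\end{lemma}

The second one says that a walk which is close to the top of its past may forget this past.

\begin{lemma}[Restart Lemma]
\label{le:restart}
Let $L\geq 1$ and $\theta\in(0,\pi/2)$. There exists $\kappa>0$ such that, for any Borel set $A\subset\{y:y\cdot e\leq L\}$ with finite volume and for any Borel set $\Gamma\subset\Sph$,
\[
\PP^A(\Theta\in\Gamma)\geq\kappa\,\PP(G_\theta\cap\{\Theta\in\Gamma\}).
\]
\end{lemma}

The third one provides times at which the Restart Lemma applies. For any integer $j\geq 1$, let $\tau_j=\inf\{n:X_n\cdot e>j\}$.

\begin{lemma}
\label{le:top}
For any $j\geq 1$ and $L>0$,
\[
\PP\big(\tau_j<\infty,\ S_{\tau_j}\not\subset\{y:y\cdot e\leq j+L\}\big)\leq\frac{2^d}{\omega L^d}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{th:oscillate}}

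We begin with (i). Since $e$ may be replaced by $-e$, it is enough to show that $\inf_n X_n\cdot e=-\infty$ a.s. Assume the contrary. By Lemma~\ref{le:cone}, we can fix $\theta$ such that $\PP(G_\theta)>0$. The measure
\[
\nu(\cdot)=\PP(G_\theta\cap\{\Theta\in\cdot\})
\]
on $\Sph$ is nonzero and has no atom. So there exists a Borel set $\Gamma\subset\Sph$ such that
\[
a=\min\{\nu(\Gamma),\nu(\Sph\setminus\Gamma)\}>0 .
\]

Choose $L\geq 1$ such that $2^d/(\omega L^d)\leq\PP(G_\theta)/2$, and consider the $\FF_n$-measurable events
\[
F_n=\big\{S_n\subset\{y:y\cdot e\leq X_n\cdot e+L\}\big\}.
\]
On $G_\theta$, the height of the walk tends to $+\infty$, so all the $\tau_j$'s are finite. Since $X_{\tau_j}\cdot e>j$, Lemma~\ref{le:top} gives, for any $j\geq 1$,
\[
\PP(\tau_j<\infty\text{ and }F_{\tau_j}\text{ occurs})\geq\PP(G_\theta)/2 .
\]
By Fatou's lemma, infinitely many of these events occur with probability at least $\PP(G_\theta)/2$. As $\tau_j\to\infty$, we get
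\begin{equation}
\label{eq:io}
\PP(F_n\text{ occurs for infinitely many }n)>0 .
\end{equation}

On $F_n$, the set $S_n-X_n$ is included in $\{y:y\cdot e\leq L\}$. We apply Proposition~\ref{prop:markov} (ii) and the Restart Lemma, first to $\Gamma$ and then to $\Sph\setminus\Gamma$. This yields
\[
\kappa a\leq\PP(\Theta\in\Gamma\,|\,\FF_n)\leq 1-\kappa a\qquad\text{a.s.\,on }F_n .
\]
But $\Theta$ is a function of the trajectory. According to L\'evy's zero-one law, $\PP(\Theta\in\Gamma\,|\,\FF_n)$ converges a.s.\,to $\ind{\Theta\in\Gamma}$. This contradicts \eqref{eq:io} and proves (i).

By (i), a.s.\,$\varphi(u)\leq 0$ for all $u$ in a countable dense subset of $\Sph$. Assertion (ii) follows from the continuity of $\varphi$.\hfill$\square$

\subsection{Proofs of the lemmas}

\begin{prooft}{Lemma~\ref{le:cone}}
The random set
\[
D=\Big\{u\in\R^d:\inf_n X_n\cdot u>-\infty\Big\}
\]
is a convex cone. Let $D^\circ$ be its interior. By convexity, $u\in D^\circ$ if and only if, for some integer $k\geq 1$, the $2d$ points $u\pm e_i/k$ belong to $D$, where $(e_i)$ is the canonical basis. In particular, $\ind{u\in D}$ and $\ind{u\in D^\circ}$ are jointly measurable in $u$ and in the trajectory.

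By isotropy, neither $\PP(u\in D)$ nor $\PP(u\in D^\circ)$ depends on $u\neq 0$. The boundary of a convex set has zero volume. Integrating over $u\in B(0,1)$, we get
\[
\PP(e\in D^\circ)=\PP(e\in D)>0 .
\]

Assume that $e\in D^\circ$. The above characterization and convexity provide (random) numbers $\varepsilon>0$ and $b<\infty$ such that $X_n\cdot u\geq -b$ for all $n$ and all $u$ with $|u-e|\leq\varepsilon$. Taking $u=e-\varepsilon X_n/|X_n|$, we obtain
\[
X_n\cdot e\geq\varepsilon|X_n|-b\qquad\text{for all }n\geq 1 .
\]
Hence $X_n\cdot e\to+\infty$, and there is a last index $m\geq 0$ at which the height is minimal. For $n>m$, the ratios $(X_n-X_m)\cdot e/|X_n-X_m|$ are positive, and their lower limit is at least $\varepsilon$. So their infimum is positive.

Taking a countable union, we find deterministic $m$ and $\theta\in(0,\pi/2)$ such that
\[
0<\PP(X_n-X_m\in C_\theta\text{ for all }n>m)=\EE\big[\PP^{S_m-X_m}(G_\theta)\big].
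\]
By Lemma~\ref{le:compare} (ii), the right-hand side would vanish if $\PP(G_\theta)$ were zero.
\end{prooft}

\begin{prooft}{Lemma~\ref{le:restart}}
Let $U=B((L+2)e,\varepsilon)$, where $\varepsilon\in(0,1)$ is so small that every $z\in U$ makes an angle smaller than $\pi/2-\theta$ with $e$. The set $U$ does not meet $A$. By Proposition~\ref{prop:markov} (i),
\begin{equation}
\label{eq:onestep}
\PP^A(X_1\in U)\geq\int_U\exp(-\omega|z|^d)\,\mathrm{d}z=:\kappa .
\end{equation}

Let $z\in U$ and $w\in C_\theta$. The height of $z+w$ is larger than $L+1$, so $z+w\notin A$. Moreover $z\cdot w>0$, so $|z+w|>|z|$. This means that the set $A'=(A\cup B(0,|z|))-z$ does not meet $C_\theta$. On $G_\theta$, the walk therefore avoids $A'$, and Lemma~\ref{le:compare} (i) gives
\[
\PP^{A'}(\Theta\in\Gamma)\geq\PP(G_\theta\cap\{\Theta\in\Gamma\}).
\]
We conclude by the Markov property at time $1$.
\end{prooft}

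\begin{prooft}{Lemma~\ref{le:top}}
Let $W=\{y:y\cdot e>j\}$. For $k\leq\tau_j$, the center of $B_k$ has height at most $j$. If $B_k$ contains a point of height larger than $j+L$, then $r_k>L$. In this case, the ball of radius $L/2$ which is internally tangent to $B_k$ at its highest point is included in $B_k\cap W$. So $\Vol(S_{\tau_j}\cap W)\geq\omega(L/2)^d$ on the event under study. The result follows from Lemma~\ref{le:volume} (ii) and Markov's inequality.
\end{prooft}

\section{The walk has zero speed}
\label{sec:speed}

Oscillation does not exclude that $|X_n|$ is of order $n$ along a subsequence. The following theorem does, and it gives the correct order of the large deviations.

\begin{theorem}
\label{th:speed}
Let $d\geq 2$ and $v>0$. There exist $c,C>0$ such that, for $n$ large enough,
\[
\exp(-Cn)\leq\PP\Big(\max_{k\leq n}|X_k|\geq vn\Big)\leq\exp(-cn).
\]
In particular, $X_n/n\to 0$ a.s.
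\end{theorem}

We fix $e\in\Sph$ and $v>0$. Let $h_k=X_k\cdot e$ and
\[
H_0=0,\qquad H_k=\sup\{y\cdot e:y\in S_k\}=\max\{H_{k-1},\,h_{k-1}+r_k\}\quad\text{for }k\geq 1 .
\]
Notice that $h_k\leq H_k$, and thus
\begin{equation}
\label{eq:increment}
0\leq H_k-H_{k-1}\leq r_k .
\end{equation}
For any real \textit{level} $t>0$, let $\sigma(t)=\min\{k:H_k>t\}$. By Theorem~\ref{th:oscillate}, this stopping time is a.s.\,finite.

Given $N\geq L\geq 2$, we say that the level $t$ is \textit{$(L,N)$-good} if the three following properties hold:
\begin{enumerate}[(a)]
\item $r_{\sigma(t)}\leq L/2$;
\item $\Vol\big(S_{\sigma(t)-1}\cap\{y:y\cdot e>t-L\}\big)\leq 32L/v$;
\item $B_k\subset\{y:y\cdot e>t-L\}$ for all $k$ such that $\sigma(t)<k\leq\sigma(t+N)$.
\end{enumerate}
In words, after time $\sigma(t)$ the walk advances by about $N$ inside a half-space in which little volume had been swept. The first lemma shows that this is unlikely when $N$ is large.

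\begin{lemma}
\label{le:rare}
For any $L\geq 2$, there exists $N(L)\geq L$ such that, for any $t>0$, a.s.
\[
\PP\big(t\text{ is }(L,N(L))\text{-good}\,\big|\,\FF_{\sigma(t)}\big)\leq\frac{1}{16}.
\]
\end{lemma}

We now introduce finitely many scales, which depend only on $d$ and $v$. Let
\[
I=\Big\lceil\frac{24(1+2c_d)}{v}\Big\rceil,\qquad L_1=\max\Big\{2,\frac{64c_d}{v}\Big\},
\]
and, for $1\leq s\leq I$, let $N_s=N(L_s)$ and $L_{s+1}=L_s+N_s$. The sequence $(N_s)$ is increasing. We denote by $\Lambda_s(n)$ the Lebesgue measure of the set of $(L_s,N_s)$-good levels in $(0,vn/2)$. The second lemma is deterministic. It says that a fast walk has many good levels at one of these scales.

\begin{lemma}
\label{le:many}
Let $n\geq 2N_I/v$. If $\Vol(S_n)\leq 2n$ and $H_n\geq vn$, then $\Lambda_s(n)\geq vn/4$ for some $s\leq I$.
\end{lemma}

\subsection{Proof of Theorem~\ref{th:speed}}

\paragraph{The upper bound}
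Fix $s\leq I$ and write $N=N_s$. For $u\in(0,N]$, let $Z_u$ be the number of $(L_s,N)$-good levels in $(0,vn/2)$ of the form $t_i=u+iN$, with $i\geq 0$. There are at most $vn/(2N)+1$ levels of this form.

The event that $t_i$ is good belongs to $\FF_{\sigma(t_{i+1})}$. By Lemma~\ref{le:rare}, its conditional probability given $\FF_{\sigma(t_i)}$ is at most $1/16$. Since $1+15/16\leq 2$, successive conditionings give
\[
\EE\big[16^{Z_u}\big]\leq 2^{vn/(2N)+1}.
\]
Now $\Lambda_s(n)/N=N^{-1}\int_0^N Z_u\,\mathrm{d}u$. By Jensen's inequality, the same bound holds for $\EE[16^{\Lambda_s(n)/N}]$. Markov's inequality then yields
\[
\PP\big(\Lambda_s(n)\geq vn/4\big)\leq 16^{-vn/(4N)}\,2^{vn/(2N)+1}=2^{1-vn/(2N)}.
\]
Together with Lemma~\ref{le:many} and Lemma~\ref{le:volume} (i), this gives, for $n\geq 2N_I/v$,
\begin{equation}
\label{eq:height}
\PP(H_n\geq vn)\leq\exp\big(-(1-\log 2)n\big)+I\,2^{1-vn/(2N_I)} .
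\end{equation}

If $\max_{k\leq n}|X_k|\geq vn$, then $H_n\geq vn/\sqrt d$ for one of the $2d$ coordinate directions. The upper bound follows from \eqref{eq:height}, applied with $v/\sqrt d$ in place of $v$. Since $v$ is arbitrary, the Borel-Cantelli lemma gives $X_n/n\to 0$ a.s.

\paragraph{The lower bound}
Let $L=\max\{2,v\}$ and $U=B((L+2)e,1)$. As in \eqref{eq:onestep}, there exists $\kappa>0$ such that $\PP^A(X_1\in U)\geq\kappa$ for every $A\subset\{y:y\cdot e\leq L\}$ with finite volume.

For $z\in U$, we have $z\cdot e>L+1$ and $|z|<L+3$. So the set $(A\cup B(0,|z|))-z$ is included in $\{y:y\cdot e\leq 2\}$, and the same bound applies to the next step. By the Markov property, the first $n$ increments of the walk all lie in $U$ with probability at least $\kappa^n$. On this event, $|X_n|\geq vn$.\hfill$\square$

\subsection{Proof of Lemma~\ref{le:rare}}

For $N\geq L$, let
\[
q(L,N)=\PP\big(\text{there exists }m\text{ such that }S_m\subset\{y:y\cdot e>-2L\}\text{ and }H_m>N-L\big).
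\]
By Theorem~\ref{th:oscillate} (i), the inclusion $S_m\subset\{y:y\cdot e>-2L\}$ a.s.\,holds for only finitely many $m$. The corresponding values of $H_m$ are then bounded. Hence, for fixed $L$,
\begin{equation}
\label{eq:q}
\lim_{N\to\infty}q(L,N)=0 .
\end{equation}

Let $t>0$. Properties (a) and (b) are $\FF_{\sigma(t)}$-measurable, and we may assume that they hold. Write $h=h_{\sigma(t)}$. By (a) and \eqref{eq:increment},
\begin{equation}
\label{eq:overshoot}
h\leq H_{\sigma(t)}\leq t+L/2 .
\end{equation}
In particular, $\sigma(t+N)>\sigma(t)$. Set
\[
A=S_{\sigma(t)}-X_{\sigma(t)}\qquad\text{and}\qquad W=\{y:y\cdot e>t-L-h\}.
\]
Properties (a) and (b) imply that
\[
\Vol(A\cap W)\leq 32L/v+\omega(L/2)^d=:K .
\]

For a walk started at the origin, let $T$ be the first time $m$ such that $H_m>t+N-h$, and let $E=\{T<\infty,\ S_T\subset W\}$. By the Markov property, the conditional probability of (c) given $\FF_{\sigma(t)}$ equals $\PP^A(E)$.

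According to \eqref{eq:overshoot}, we have $W\subset\{y:y\cdot e>-2L\}$ and $t+N-h>N-L$. So $\PP(E)\leq q(L,N)$. Lemma~\ref{le:compare} (iii) gives
\[
\PP^A(E)\leq\exp(K)\,q(L,N).
\]
The constant $K$ depends neither on $N$ nor on $t$. By \eqref{eq:q}, the right-hand side is at most $1/16$ for $N$ large enough.\hfill$\square$

\subsection{Proof of Lemma~\ref{le:many}}

Let $(L,N)=(L_s,N_s)$ for some $s\leq I$. For $t<vn/2$, we have $t+N<vn\leq H_n$, so that $\sigma(t+N)\leq n$. Only the first $n$ steps are therefore involved. For each of the three properties, we bound the measure of the levels $t\in(0,vn/2)$ at which it fails.

\paragraph{Levels violating (a)}
We have $\sigma(t)=k$ if and only if $H_{k-1}\leq t<H_k$. By \eqref{eq:increment} and Lemma~\ref{le:long}, the measure of these levels is at most
\[
\sum_{k\leq n}r_k\ind{r_k>L/2}\leq 2c_d\,n\,(L/2)^{1-d}\leq\frac{4c_d\,n}{L}\leq\frac{vn}{16},
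\]
where we used $L\geq L_1$.

\paragraph{Levels violating (b)}
If $y\in S_{\sigma(t)-1}$ and $y\cdot e>t-L$, then $y\in S_n$ and $y\cdot e\leq t<y\cdot e+L$. By Fubini's theorem,
\[
\int_0^{vn/2}\Vol\big(S_{\sigma(t)-1}\cap\{y:y\cdot e>t-L\}\big)\,\mathrm{d}t\leq L\Vol(S_n)\leq 2Ln .
\]
So the measure of these levels is at most $vn/16$.

\paragraph{Levels violating (c)}
This is where several scales are needed. Let $1=a_1<\cdots<a_p\leq n$ be the times $k\leq n$ such that $H_k>H_{k-1}$, and let $a_{p+1}=n$. For $1\leq i\leq p$, set
\[
D_i=2r_{a_i}+\sum_{a_i<l\leq a_{i+1}}r_l .
\]
If $a_i<k\leq a_{i+1}$, then
\[
H_{k-1}=H_{a_i}=h_{a_i-1}+r_{a_i}\qquad\text{and}\qquad h_{k-1}\geq h_{a_i-1}-\sum_{l=a_i}^{k-1}r_l .
\]
Hence the height of the lowest point of $B_k$ satisfies
\begin{equation}
\label{eq:depth}
h_{k-1}-r_k\geq H_{a_i}-D_i .
\end{equation}
Moreover, Lemma~\ref{le:long} gives
\begin{equation}
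\label{eq:sumdepth}
\sum_{i\leq p}D_i\leq 3\sum_{k\leq n}r_k\leq 3(1+2c_d)\,n .
\end{equation}

Assume that $t$ violates (c). Then $h_{k-1}-r_k<t-L$ for some $k$ with $\sigma(t)<k\leq\sigma(t+N)$. Let $i$ be such that $a_i<k\leq a_{i+1}$. The constraint on $k$ means that $t<H_{a_i}\leq t+N$, while \eqref{eq:depth} gives $t>H_{a_i}-(D_i-L)$. So $t$ belongs to the interval with right endpoint $H_{a_i}$ and length $\min\{N,(D_i-L)_+\}$. The measure of the levels violating (c) at scale $s$ is thus at most
\[
b_s=\sum_{i\leq p}\min\{N_s,(D_i-L_s)_+\}.
\]

The $i$-th term of this sum is the length of $[0,D_i]\cap[L_s,L_{s+1})$, and the intervals $[L_s,L_{s+1})$ are disjoint. By \eqref{eq:sumdepth},
\[
\sum_{s\leq I}b_s\leq\sum_{i\leq p}D_i\leq 3(1+2c_d)\,n .
\]
By the choice of $I$, there exists $s\leq I$ such that $b_s\leq vn/8$. For this scale,
\[
\Lambda_s(n)\geq\frac{vn}{2}-\frac{vn}{16}-\frac{vn}{16}-\frac{vn}{8}=\frac{vn}{4}.
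\]
This concludes the proof of Lemma~\ref{le:many}.\hfill$\square$

\subsection{Open questions}

The problem of \cite{BFL11}, whether the walk visits every point of $\Pi$, is not settled by our results. We mention three questions which are closer to our arguments.

\subsubsection{Question 1}
Theorem~\ref{th:oscillate} (i) holds for each fixed direction, hence a.s.\,for almost every direction. It leaves room for a negligible set of exceptional directions. Is the convex hull of the trajectory a.s.\,equal to $\R^d$? Lemma~\ref{le:cone} does not apply to exceptional directions, since it needs a set of directions with nonempty interior.

\subsubsection{Question 2}
Is there $\varepsilon>0$ such that $|X_n|\leq n^{1-\varepsilon}$ for $n$ large enough? Two steps of our proof stand in the way. The limit \eqref{eq:q} comes from a zero-one law and has no rate. Besides, the change of measure in Lemma~\ref{le:compare} costs a factor which is exponential in the volume of the overlap with the past.

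\subsubsection{Question 3}
The greedy walk can be defined with any norm on $\R^d$. Isotropy was essential in Section~\ref{sec:half}, both to obtain a cone and to show that $\Theta$ has no atom on $\Sph$. Do the two theorems hold for every norm when $d\geq 2$?

\end{document}
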